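\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cA}{\mathcal A}
\newcommand{\dd}{\mathsf d}
\newcommand{\sect}[1]{\vspace{8mm}\noindent{\bf #1}\qquad}
\newcommand{\sub}[1]{\par\medskip\noindent{\sl #1}\quad}
\newcommand{\stm}[1]{\par\medskip\noindent{\bf #1}\ }
\newcommand{\pf}{\par\smallskip\noindent{\it Proof.}\ }
\newcommand{\qed}{\hfill$\square$\par\medskip}

\begin{document}

\begin{center}
{\large\bf Primary Fields of the $q$-$W_N$ Minimal Models;\\[2mm]
Ward Identities, Fusion Rules and Correlation Functions}\\[5mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Primary fields of arbitrary weight for the $q$-deformed $W_N$ algebra
($q$-Virasoro for $N=2$) are defined by one homogeneous exchange relation with
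the current. For every minimal model with transcendental $q$, the solvable
relations of this kind are shown to be labelled exactly by the Kac table.
The number of independent solutions is the fusion coefficient of the conformal
field theory. For $|q|\neq1$, all correlation functions of the primary fields
converge and continue meromorphically. Their connection matrices satisfy the
Yang-Baxter equation.
\end{abstract}

\sect{1. Introduction}
In conformal field theory (CFT) a primary field is specified by its Ward
identities. The fusion rules, the convergence of conformal blocks and their
connection formulas then follow from representation theory \cite{BPZ,TK}.
For quantum affine algebras this scheme survives the deformation, since the
coproduct defines the vertex operators \cite{FR}. No coproduct is known for the
$q$-Virasoro algebra \cite{SKAO}, which governs the Andrews-Baxter-Forrester
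model \cite{LP}, or for the $q$-$W_N$ algebras \cite{AKOS,FF}. Their vertex
operators have mostly been introduced through free bosons.

Awata, Kubo, Morita, Odake and Shiraishi \cite{AKMOS} asked how the $(r,s)$
primary fields should be deformed, and which relation with the current should
define them. They proposed one family of operators. Kadeishvili \cite{K} proposed
another, gave its screened components on Felder's complex, and left the Ward
identities as an open problem. For $N>2$ the fundamental fields were bosonized
in \cite{AKOS,AJMP}. Later the semi-degenerate field between generic Fock modules
was characterized by exchange relations \cite{N,FOS}. These works do not
determine all the solutions between irreducible minimal modules. Nor do they
reach the general weights for $N>2$, where fusion multiplicities exceed one.

In this paper we carry out the whole scheme, for all $N$ and all minimal models
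with transcendental $q$. The defining relation is
\[
 g_\infty(z)\,T(z)\,\Phi=\Phi\,T(z)\,g_0(z),
\]
where $g_0$ and $g_\infty$ are scalar series and no delta function appears.
For $N=2$, relations of this form follow from those of \cite{AKMOS,K} by
multiplying away the delta functions. We show that this relation alone forces
the Kac table and the fusion rules. The upper bound on the number of solutions
comes from the conformal limit and Arakawa's theorems on $W$-algebras. The
solutions are then produced as kernels of a $q$-difference operator, and are
counted by the degree of its determinant.

Section 2 contains the definitions and the theorems. The conformal limit is taken
in Section 3, and the vertex operators are constructed in Section 4.
Section 5 treats the correlation functions, and Section 6 lists what remains open.

\sect{2. Deformed vertex operators}
\sub{2.1. Bosonization}
Fix $N\ge2$, coprime integers $a,b\ge N$, and a transcendental number
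$\xi=e^\hbar$. Put
\[
 q=\xi^a,\quad t=\xi^b,\quad p=q/t,\quad
 \sigma=\tfrac{N-1}2,\quad \rho_i=\sigma+1-i .
\]
We use the bosons $h^i_n$ ($1\le i\le N$, $n\ne0$) of \cite{AKOS}, numbered in the
opposite order. They satisfy $\sum_ip^{-in}h^i_n=0$ and
\begin{equation}\label{bos}
 [h^i_n,h^j_m]=-\frac1n(1-q^n)(1-t^{-n})
 \frac{1-p^{(N\delta_{ij}-1)n}}{1-p^{Nn}}\,p^{Nn\theta(i>j)}\delta_{n+m,0},
\end{equation}
where $\theta(i>j)$ is $1$ if $i>j$ and $0$ otherwise. For $u_1\cdots u_N=1$, let
$\cF_u$ be the Fock space with vacuum $|u\rangle$ and degree operator $\dd$. Put
$\Lambda_i(z)=u_i:\!\exp(\sum_nh^i_nz^{-n})\!:$ and $Df(z)=f(pz)$. The currents
$T^r(z)=\sum_nT^r_nz^{-n}$ are defined by
\begin{equation}\label{miura}
 :\!(1-\Lambda_1(z)D)\cdots(1-\Lambda_N(z)D)\!:\;=\sum_{r=0}^N(-1)^rT^r(z)D^r .
\end{equation}
Thus $T^0=T^N=1$ and $T^r_0|u\rangle=e_r(u)|u\rangle$, with $e_r$ the elementary
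symmetric polynomial. We write $T=T^1$. Odake's quadratic relations \cite{O}
give the following.
\begin{itemize}
\item[(Q1)] For $r\le s$, $[T^r_m,T^s_n]$ is a linear combination of
$T^r_{m-l}T^s_{n+l}$ and $T^s_{n-l}T^r_{m+l}$ ($l\ge1$), and of products of a mode
of $T^{r-j}$ and a mode of $T^{s+j}$ ($j\ge1$) with total index $m+n$. The
coefficients do not depend on $u$, and the sum is finite on each vector.
\item[(Q2)] For $1\le r<N$ there is a power series $f_r$ such that
$H(z,w)=f_r(w/z)T(z)T^r(w)$ has the following properties. On each ket the powers
of $z,w$ are bounded below. On each bra they are bounded above. Finally
$H(p^rw,w)=T^{r+1}(w)$.
\end{itemize}

A weight is a vector $m\in\C^N$ with sum zero. For $u_i=\xi^{m_i}$, let $L_m$ be
the irreducible graded quotient of the submodule generated by $|u\rangle$.
Its graded dual $L_m^\vee$ is obtained in the same way from $\langle u|$.
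We denote their top vectors by $|m\rangle$ and $\langle m|$. The proof of
Lemma 3.1 shows that $L_m$ does not depend on the order of the $m_i$.

\sub{2.2. The Kac table}
Let $\cK$ be the set of weights
\begin{equation}\label{kac}
 \lambda=b(\lambda^++\rho)-a(\lambda^-+\rho),
\end{equation}
taken up to permutation. Here $\lambda^+$ and $\lambda^-$ are dominant integral
weights of $sl_N$ of level at most $a-N$ and $b-N$. This set labels the modules
of the undeformed $(a,b)$ minimal model. In its fusion ring, $\lambda^+$ and
$\lambda^-$ multiply independently, by the $\widehat{sl}_N$ rules of levels
$a-N$ and $b-N$ (\cite{FKW}, \cite[Theorem 6.1]{C}). We write
$\cN^\nu_{\lambda\mu_1\cdots\mu_k}$ for the coefficient of $\nu$ in
$\lambda\times\mu_1\times\cdots\times\mu_k$, and put it equal to zero if some
$\mu_j\notin\cK$.

A {\it simple weight} $\omega$ is given by $(\lambda^+,\lambda^-)=(\varpi_1,0)$
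if $a>N$, or by $(0,\varpi_1)$ if $b>N$, where $\varpi_1$ is the first fundamental
weight. In these two cases we put $y=t$ and $y=q^{-1}$ respectively. We define
$\lambda^{(i)}$ by $\xi^{\lambda^{(i)}_j}=y^{\delta_{ij}-1/N}\xi^{\lambda_j}$.
Then:
\begin{itemize}
\item[(K1)] For $\lambda\in\cK$ and $i\ne j$, the integer $\lambda_i-\lambda_j$ is
divisible neither by $a$ nor by $b$.
\item[(K2)] $\lambda\times\omega$ is the sum of those $\lambda^{(i)}$ which lie in
$\cK$, and these are distinct. Every element of $\cK$ is reached from the vacuum
$(b-a)\rho$ by such steps.
\end{itemize}

\sub{2.3. Defining relations}
A {\it structure pair of index $k$} is a pair $g=(g_0,g_\infty)$ with
$g_0\in1+z\C[[z]]$ and $g_\infty\in z^k\,\C[[z^{-1}]]^\times$. Pairs are multiplied
and rescaled componentwise. Let $\cV_g(\lambda,\nu)$ be the space of linear maps
$\Phi$ from $L_\lambda$ to the degree completion of $L_\nu$ such that
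\begin{equation}\label{ward}
 g_\infty(z)\,T(z)\,\Phi=\Phi\,T(z)\,g_0(z).
\end{equation}
Between two given vectors, each coefficient of (\ref{ward}) is a finite linear
relation among matrix elements of $\Phi$. These are our Ward identities. The
operator $\Phi(x)=x^\dd\Phi x^{-\dd}$ has the pair $g(z/x)$. For any series $f$
we write $f^{(r)}(z)=f(z)f(pz)\cdots f(p^{r-1}z)$, and we put
$X^r(z)=g_0^{(r)}(z)T^r(z)$.

\stm{Lemma 2.1.}
{\it Let $0\neq\Phi\in\cV_g(\lambda,\nu)$. Then
\begin{equation}\label{wardr}
 g^{(r)}_\infty(z)\,T^r(z)\,\Phi=\Phi\,X^r(z)\qquad(1\le r\le N),
\end{equation}
and the matrix elements of both sides are Laurent polynomials. In particular
$P=g_0^{(N)}=g_\infty^{(N)}$ is a polynomial of degree $Nk$. The operator $\Phi$ is
determined by $\langle\nu|\Phi$, and also by $\Phi|\lambda\rangle$.}

\pf
Apply (\ref{ward}) and (\ref{wardr}) in turn, multiply by $f_r(w/z)$, and put
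$z=p^rw$. By (Q2) this gives (\ref{wardr}) for $r+1$. In a matrix element, the
powers of $z$ are bounded above on the left and below on the right. On a given
vector, each mode of $T^r$ is a finite combination of modes of $g^{(r)}T^r$, and
these can be moved through $\Phi$. This proves the last claim.
\qed

For a weight $\mu$, define the pair $g_\mu$ of index one by
\[
 g_{\mu,0}=G_\mu(z),\qquad g_{\mu,\infty}=-z\,G_{-\mu}(1/z),\qquad
 G_\mu(z)=\exp\Bigl(-\sum_{n>0}\frac{\sum_i\xi^{n\mu_i}}{\sum_ip^{n\rho_i}}
 \frac{z^n}{n}\Bigr).
\]
Its polynomial is $P_\mu(z)=\prod_i(1-p^\sigma\xi^{\mu_i}z)$.
A {\it primary field of weight $\mu$} is an element of $\cV_{g_\mu}(\lambda,\nu)$.

\stm{Theorem 2.1.}
{\it Let $\lambda,\nu\in\cK$.

{\rm(i)} For every $\mu\in\cK$ we have
$\dim\cV_{g_\mu}(\lambda,\nu)=\cN^\nu_{\lambda\mu}$.

{\rm(ii)} If $g$ has index one and $\cV_g(\lambda,\nu)\ne0$, then
$g(z)=g_\mu(z/x)$ for some $\mu\in\cK$ and $x\in\C^\times$.}

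\medskip
For $N=2$, the field $(r,s)$ has $\xi^{\mu_1}=t^{r/2}q^{-s/2}$, and its relation is
\[
 z\,G_\mu(w/z)\,T(z)\,\Phi(w)+w\,\Phi(w)\,T(z)\,G_\mu(z/w)=0 .
\]
This has one solution, up to a scalar, if the fusion rule of \cite{BPZ} allows it,
and none otherwise. The operators of \cite{K} satisfy this relation. The operator
$V_{\ell+1,1}$ of \cite{AKMOS} satisfies a relation of index $\ell$, which for
$\ell=1$ is that of the field $(2,1)$.

Now let $\mu_1,\dots,\mu_k\in\cK$ and $\varepsilon_j=x_j/x_{j+1}$. Consider the
products
\begin{equation}\label{prod}
 \Phi_k(x_k)\cdots\Phi_1(x_1)
 =x_k^{\dd}\,\bigl(\Phi_k\,\varepsilon_{k-1}^{\dd}\,\Phi_{k-1}\cdots
 \varepsilon_1^{\dd}\,\Phi_1\bigr)\,x_1^{-\dd}.
\end{equation}
Here $\lambda=\kappa_0,\kappa_1,\dots,\kappa_k=\nu$ runs over sequences in $\cK$,
and $\Phi_j$ runs over a basis of $\cV_{g_{\mu_j}}(\kappa_{j-1},\kappa_j)$.
The matrix elements of the bracket lie in $\C[[\varepsilon]]$. We call them the
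{\it correlation functions}. We may normalize $x_k=1$.

\stm{Theorem 2.2.}
{\it Let $g(z)=\prod_jg_{\mu_j}(z/x_j)$. Then
$\dim\cV_g(\lambda,\nu)\ge\cN^\nu_{\lambda\mu_1\cdots\mu_k}$ for all
$x\in(\C^\times)^k$, with equality outside a proper algebraic subset.
The products {\rm(\ref{prod})} form a basis of the solutions of
{\rm(\ref{ward})} over the fraction field of $\C[[\varepsilon]]$.}

\stm{Theorem 2.3.}
{\it Let $|\xi|\ne1$. Every correlation function converges near $\varepsilon=0$ and
extends meromorphically to $\C^{k-1}$. Exchanging two neighbouring fields changes
the basis {\rm(\ref{prod})} by a matrix which is meromorphic on $\C^\times$ in the
ratio of their positions. This matrix acts only on these two fields and the module
between them, and does not depend on the other fields. These matrices satisfy the
Yang-Baxter equation of face type.}

\sect{3. Conformal limit}
The modules and pairs in Theorems 2.1(i) and 2.2 are defined over
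$\mathbb Q(\xi^{1/2N})$. Since $\xi$ is transcendental, we may compute dimensions
with $\hbar$ as an indeterminate. We do so in this section, and put
$\cO=\C[[\hbar]]$, $K=\C((\hbar))$ and $\alpha=a-b$.

\sub{3.1. Undeformed currents}
On the $\cO$-lattice generated by the $\hbar^{-1}h^i_{-n}$ we have
$\Lambda_i=1+\hbar J_i(z)+O(\hbar^2)$. The $J_i$ are ordinary free currents with
zero modes $m_i$. Put $\nabla=(1-D)/\hbar$. Then
$\nabla f=f\nabla+\hbar^{-1}(f(z)-f(pz))D$ as operators. Hence (\ref{miura})
equals
\begin{equation}\label{W}
 \hbar^N:\!\prod_i\bigl(\nabla-\hbar^{-1}(\Lambda_i-1)D\bigr)\!:\;
 =\hbar^N\sum_r(-1)^rW^r(z)D^r\nabla^{N-r},
\end{equation}
where $W^0=1$ and the modes of $W^r$ preserve the lattice. Comparing the powers
of $D$, we find
\begin{equation}\label{TW}
 T^r=\sum_{j\le r}\binom{N-j}{r-j}\hbar^jW^j .
\end{equation}
So $W^1=-\sum_{j\ge2}\hbar^{j-1}W^j$, and $1,W^2,\dots,W^N$ have the same $K$-span
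as $1,T^1,\dots,T^{N-1}$. Modulo $\hbar$ we obtain the usual Miura transformation
\[
 \sum_rW^r(z)(\alpha z\partial)^{N-r}
 =\;:\!\prod_i(\alpha z\partial+J_i)\!:\;
 =z^{N-\sigma}\Bigl(\sum_rU^r(z)(\alpha\partial)^{N-r}\Bigr)z^{\sigma}.
\]
Here $U^2,\dots,U^N$ strongly generate the $W_N$ algebra with central charge
$(N-1)(1-N(N+1)\alpha^2/ab)$. The difference $W^r-z^rU^r$ is a constant
combination of the $z^jU^j$ with $j<r$. On a highest weight vector of weight $m$
we have $W^r_0=e_r(m)$. Equivalently, with an indeterminate $s$,
\begin{equation}\label{ind}
 \sum_rU^r_0\prod_{l=r}^{N-1}(s+\alpha l)=\prod_i(s+\alpha\sigma+m_i).
\end{equation}

Let $M^0_m$, $\cF^0_m$ and $L^0_m$ be the undeformed Verma, Fock and irreducible
modules. We use the following known results.
\begin{itemize}
\item[(C1)] $M^0_m$ has a PBW basis, with structure constants polynomial in the
$e_r(m)$. It is isomorphic to $\cF^0_m$ for generic $m$, and hence has the same
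composition factors for all $m$.
\item[(C2)] For $\lambda$ as in (\ref{kac}) and $i\in\mathbb Z/N$, write
$\lambda_i-\lambda_{i+1}=br_i-as_i$ with $0<r_i<a$, $0<s_i<b$. Let $\lambda[i]$
be obtained by subtracting $br_i$ from $\lambda_i$ and adding it to
$\lambda_{i+1}$. The maximal submodule of $M^0_\lambda$ is generated by $N$ singular
vectors of weights $\lambda[i]$, and each $L^0_{\lambda[i]}$ occurs once in
$M^0_\lambda$. This is the corresponding statement for admissible affine weights
\cite{KW}, carried over by the exact functor of \cite[Main Theorem 1]{A1}.
(Distinct weights in the affine block give distinct multisets, since the
$\lambda_j$ are distinct modulo $b$.)
\item[(C3)] The simple $W$-algebra $\cW$ is $C_2$-cofinite and rational, and its
irreducible modules are the $L^0_\lambda$, $\lambda\in\cK$ \cite{A2}. Hence every
weak module over a tensor power of $\cW$ is a direct sum of tensor products of
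these \cite{ABD}. The conformal blocks on the sphere with
$L^0_\lambda,L^0_{\mu_1},\dots,L^0_{\mu_k},(L^0_\nu)^\vee$ form a space of
dimension $\cN^\nu_{\lambda\mu_1\cdots\mu_k}$ \cite{NT}.
\end{itemize}
We also use the deformed singular vectors given by rectangular Macdonald
polynomials \cite{SKAO,AKOS}.
\begin{itemize}
\item[(Q3)] If $u_i/u_j=t^rq^{-s}$ with $r,s\ge1$, then for a suitable order of
the entries of $u$, $\cF_u$ has a singular vector of degree $rs$. Its weight is
obtained by $u_i\to t^{-r}u_i$, $u_j\to t^ru_j$.
\end{itemize}
The existence of such a vector is a closed condition on $(q,t,u)$. So (Q3) passes
from generic parameters to ours.

\sub{3.2. Limit of the modules}
The equality of characters contained in the next lemma is known from another
construction \cite{FFJMM}.

\stm{Lemma 3.1.}
{\it For $\lambda\in\cK$, the modes $W^r_n$ generate from $|\lambda\rangle$ an
$\cO$-lattice $L_{\lambda,\cO}$ in $L_\lambda$. Its reduction modulo $\hbar$ is
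$L^0_\lambda$.}

\pf
First let the $u_i$ be indeterminates. A {\it standard monomial} is a product of
negative modes with weakly increasing indices, symmetrized over the factors with
equal index. We claim that each vector $T^{r_1}_{n_1}\cdots T^{r_j}_{n_j}|u\rangle$
is a combination of standard ones over $K[e_1(u),\dots,e_{N-1}(u)]$.

Use induction on $\sum r_i(N-r_i)$, and then descending lexicographic induction on
$(n_j,\dots,n_1)$. The latter is legitimate because large modes kill any given
vector. The terms of the second kind in (Q1) have smaller $\sum r_i(N-r_i)$.
Modulo vectors already treated, (Q1) therefore says that a monomial with
$n_i>n_{i+1}$ vanishes, and that neighbours with equal index commute. The claim
follows. In particular, vacuum expectation values are symmetric in $u$.

By symmetrization, the span of the standard monomials is unchanged if we use
$W^2,\dots,W^N$ instead of $T^1,\dots,T^{N-1}$. So any monomial $w$ in the
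$W$-modes satisfies $w|u\rangle=\sum c_\beta w_\beta|u\rangle$, with $w_\beta$
standard. The $c_\beta$ are polynomials over $K$ in the eigenvalues
$e_r((u-1)/\hbar)$ of $W^r_0$, $2\le r\le N$. Put $u=\xi^m$ with $m$ generic.
By (C1) the $w_\beta|u\rangle$ are independent modulo $\hbar$. Hence the
$c_\beta$ have coefficients in $\cO$ and reduce to the undeformed structure
constants. Thus $L_{\lambda,\cO}$ is a lattice, and its reduction $\bar L$ is a
nonzero quotient of $M^0_\lambda$.

By (Q3), a Fock module of weight $\lambda$ has both $L_\lambda$ and
$L_{\lambda[i]}$ as composition factors. The composition factors of a reduction do
not depend on the lattice. The reduction of $L_{\lambda[i]}$ already contains
$L^0_{\lambda[i]}$, which occurs only once in $\cF^0_\lambda$. So it does not occur
in $\bar L$. All singular vectors in (C2) therefore vanish in $\bar L$, and
$\bar L=L^0_\lambda$.
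\qed

\stm{Lemma 3.2.}
{\it For $\lambda\in\cK$ and $k\ge1$, the sum
$\sum_{r}\sum_{n>rk}W^r_{-n}L_{\lambda,\cO}$ contains all vectors of
$L_{\lambda,\cO}$ of sufficiently large degree.}

\pf
By Nakayama's lemma in each degree, it suffices to treat $L^0_\lambda$. Filter it
by giving each mode of $W^r$ the order $r$. The symbols of the modes commute, and
those with $n\ge0$ act as zero. By $C_2$-cofiniteness, some normally ordered power
$(U^r)^M$ is a sum of monomials containing derivatives, and these have order less
than $rM$. So the symbol of $W^r(z)^M$ vanishes. Modulo the $W^r_{-n}$ with $n>rk$,
the associated graded module is cyclic over finitely many commuting generators,
and the polynomial $\sum_{n=1}^{rk}W^r_{-n}z^n$ is nilpotent on it. Hence each
generator is nilpotent, and the quotient is finite dimensional.
\qed

By (\ref{TW}) the same holds for $L_\lambda$ with the modes $T^r_{-n}$, $n>rk$.
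The anti-involution $h^i_n\mapsto h^{N+1-i}_{-n}$, $u_i\mapsto u_{N+1-i}$ sends
$T^r(z)$ to $T^r(p^{1-r}/z)$, and so gives the mirror statement for $L^\vee_\nu$.

Take $g=\prod_jg_{\mu_j}(z/x_j)$. For $n>rk$, the identities (\ref{wardr}) express
$v'\otimes T^r_{-n}v$ and $v'T^r_n\otimes v$ through tensors of smaller total
degree. Therefore the quotient of $L^\vee_\nu\otimes L_\lambda$ by these identities
is a {\it finitely generated} module over the Laurent polynomials in
$x_1,\dots,x_k$. The space $\cV_g(\lambda,\nu)$ is dual to its fibre. Thus its
dimension is at least the generic rank, with equality on a dense Zariski open set.

\sub{3.3. Limit of the Ward identities}
Let $x_1,\dots,x_k\in\C^\times$ be distinct, and put $\pi(z)=\prod_j(1-z/x_j)$.
Let $\Omega^0$ be the space of functionals $\varphi$ on $L^0_\lambda$ such that
$\pi(z)^r\varphi(W^r(z)v)$ is a Laurent polynomial of degree at most $rk$, for all
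$r$ and $v$. Put $\varphi_{j,r}=\lim_{z\to x_j}(z/x_j-1)^r\varphi\circ W^r(z)$.
We say that $\varphi$ has weights $(\mu_1,\dots,\mu_k;\nu)$ if
$\varphi\circ W^r(\infty)=e_r(\nu)\varphi$ and
\begin{equation}\label{wt}
 \sum_r\varphi_{j,r}\prod_{l=r}^{N-1}(s+\alpha l)
 =\varphi\,\prod_i(s+\alpha\sigma+\mu_{j,i})\qquad(1\le j\le k).
\end{equation}

\stm{Lemma 3.3.}
{\it The functionals of given weights form a space of dimension at most
$\cN^\nu_{\lambda\mu_1\cdots\mu_k}$. The space $\Omega^0$ is the sum of these
spaces over weights in $\cK$.}

\pf
We use the dual fusion product, as in \cite{Li,GZ}. Let $\mathcal U$ consist of the
functionals $\varphi$ with the following property. For every field $A$ of $\cW$,
$\varphi(A(z)v)$ is rational with poles only at $0,x_j,\infty$, and the orders at
$x_j$ and $\infty$ are bounded independently of $v$.

Suppose that this property holds for $A_1,\dots,A_n$. By locality, for large $M$
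the series
\[
 \prod_{i<l}(z_i-z_l)^M\prod_i\pi(z_i)^M\;\varphi(A_1(z_1)\cdots A_n(z_n)v)
\]
does not depend on the order of the fields. So it is a Laurent polynomial, with
degrees bounded above independently of $v$. Expanding along the diagonals, we see
that the property passes from generators to all fields. Thus
$\Omega^0\subset\mathcal U$. We also see that, for $\varphi\in\mathcal U$, the
Laurent coefficients of $\varphi\circ A(z)$ at $x_j$ and $\infty$ lie in
$\mathcal U$.

These coefficients define $k+1$ commuting weak $\cW$-module structures on
$\mathcal U$, the one at $\infty$ being contragredient. The Borcherds identity is
the residue theorem for the rational function with $n=2$. The pairing
$\mathcal U\otimes L^0_\lambda\to\C$ is a conformal block by construction, and is
nondegenerate in $\mathcal U$. By (C3), $\mathcal U$ is a direct sum of modules
$L^0_{\mu_1}\otimes\cdots\otimes L^0_{\mu_k}\otimes(L^0_\nu)^\vee$, with
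multiplicities at most $\cN^\nu_{\lambda\mu_1\cdots\mu_k}$. An element of
$\Omega^0$ is killed, at each point, by the degree lowering modes of the
generators. So it lies in the sum of the top spaces. Finally, $\varphi_{j,r}$ is
the action of $U^r_0$ at $x_j$, so that (\ref{wt}) is (\ref{ind}).
\qed

Suppose now that $\tilde g=g_0/\pi\equiv1\bmod\hbar^2$. Replacing $\Lambda_i$ by
$\tilde g\Lambda_i$ amounts to the substitution $D\to\tilde gD$,
$\nabla\to\nabla-\hbar^{-1}(\tilde g-1)D$ in (\ref{W}). It replaces $W^r$ by
$W^r+\hbar\sum_{j\le r}c_{rj}(z)W^j$, with $c_{rj}\in z\cO[[z]]$.
Let $Y^r(z)$ be $\pi^{(r)}(z)$ times this current. Its modes preserve
$L_{\lambda,\cO}$, and by (\ref{TW})
\begin{equation}\label{XY}
 \frac{X^r}{\pi^{(r)}}=\sum_{j\le r}\binom{N-j}{r-j}\hbar^j\frac{Y^j}{\pi^{(j)}},
 \qquad Y^r\equiv\pi^rW^r\bmod\hbar .
\end{equation}
In particular, $\varphi\circ X^r$ has degree at most $rk$ for all $r$ if and only
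if the same is true of $\varphi\circ Y^r$.

\stm{Proposition 3.1.}
{\it Let $\lambda,\nu\in\cK$, let $\mu_1,\dots,\mu_k$ be any weights, and let
$g=\prod_jg_{\mu_j}(z/x_j)$ with distinct $x_j\in\C^\times$. Then
$\dim_K\cV_g(\lambda,\nu)\le\cN^\nu_{\lambda\mu_1\cdots\mu_k}$.}

\pf
Since $\mu_j$ and $\rho$ have sum zero, $g_0/\pi\equiv1\bmod\hbar^2$.
Put $\varphi=\langle\nu|\Phi$. By (\ref{wardr}), $\varphi\circ X^r$ has degree at
most $rk$, and $\varphi\circ X^r/\pi^{(r)}$ has the value $e_r(\xi^\nu)\varphi$ at
$\infty$. So $\varphi\circ Y^r$ has degree at most $rk$, and
$\varphi\circ Y^r/\pi^{(r)}$ has the value $e_r((\xi^\nu-1)/\hbar)\varphi$ at
$\infty$.

The coefficient of $z^n$ in $Y^r(z)v$ is $W^r_{-n}v$ plus vectors of lower degree.
By Lemma 3.2, all values of $\varphi$ on $L_{\lambda,\cO}$ are $\cO$-combinations
of finitely many of them. Hence the space of these functionals has a basis of
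$\cO$-valued ones whose reductions are independent. By (\ref{XY}) the reductions
lie in $\Omega^0$ and have weight $\nu$ at $\infty$.

For $r=N$, (\ref{XY}) gives
\[
 \prod_jP_{\mu_j}(z/x_j)\,\varphi
 =\sum_r\hbar^r\prod_{l=r}^{N-1}\pi(p^lz)\;\varphi\circ Y^r(z).
\]
Put $z=x_je^{\hbar s}$. The terms of order $\hbar^N$ give (\ref{wt}).
Lemmas 2.1 and 3.3 finish the proof.
\qed

\sect{4. Construction of the vertex operators}
We return to complex $\xi$. Proposition 3.1 bounds the generic rank in
Theorem 2.2. For $k=1$ it bounds the dimension itself, for every rational weight
$\mu$.

\sub{4.1. Products}
\stm{Lemma 4.1.}
{\it The products {\rm(\ref{prod})} solve {\rm(\ref{ward})} with
$g=\prod_jg_{\mu_j}(z/x_j)$. They are independent over $\C[[\varepsilon]]$.}

\pf
Move the current through the factors one at a time. Between $\Phi_{j+1}$ and
$\Phi_j$, the current $X^r(z)$ takes the form
\begin{equation}\label{gap}
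 \prod_{l\le j}g^{(r)}_{\mu_l,\infty}(z/x_l)
 \prod_{l>j}g^{(r)}_{\mu_l,0}(z/x_l)\;T^r(z).
\end{equation}
All sums are finite in each order in $\varepsilon$. This proves the first claim.

Take a linear relation whose coefficients are not all divisible by
$\varepsilon_1$, and put $\varepsilon_1=0$ in the bracket of (\ref{prod}). Then
$\varepsilon_1^\dd$ becomes $|\kappa_1\rangle\langle\kappa_1|$. The functionals
$\langle\kappa_1|\Phi_1$ are independent. For fixed $\kappa_1$ this is Lemma 2.1,
and different $\kappa_1$ give different eigenvalues of the top coefficients of the
$X^r$. So, for each $\Phi_1$, a combination of the products $\Phi_k\cdots\Phi_2$
kills $|\kappa_1\rangle$. It vanishes by Lemma 2.1. By induction on $k$ all
coefficients vanish at $\varepsilon_1=0$, a contradiction.
\qed

\sub{4.2. Simple vertex operators}
Let $\omega$ be a simple weight. Put $Q=py$, which is $q$ or $t^{-1}$. It is
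convenient to rescale the position and use the pair $g_y(z)=g_\omega(y^{1/N}z)$.
Its polynomial is $(1-yz)(1-pz)\cdots(1-p^{N-1}z)$. From now on, $X^r$ is always
formed with the pair of the operator standing to its left.

\stm{Proposition 4.1.}
{\it If $\lambda,\lambda^{(i)}\in\cK$, there is
$\Psi\in\cV_{g_y}(\lambda,\lambda^{(i)})$ with
$\langle\lambda^{(i)}|\Psi|\lambda\rangle=1$. It satisfies
\begin{equation}\label{shift}
 \Psi(x)X^1(x)=\gamma\,\Psi(Qx),\qquad
 \Psi(Qx)X^{N-1}(px)=c\,\gamma^{-1}\Psi(x),
\end{equation}
where $\gamma=(1-y)\xi^{\lambda_i}$ and $c=(1-y)\prod_{j=0}^{N-2}(1-p^j/y)\ne0$.}

\pf
The equality $p^j=y$ would force $a$ or $b$ to divide $j+1$, so $c\ne0$.
Order $u=\xi^\lambda$ so that $i=1$, and put $u'=\xi^{\lambda^{(1)}}$.
Let $\ell_1=1-yz$ and $\ell_j=1-z$ for $j>1$. Let $V$ be the normally ordered
exponential from $\cF_u$ to $\cF_{u'}$ with the contractions
\[
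 g_{y,\infty}(z)\Lambda_j(z)V=\ell_j(z):\!\Lambda_j(z)V\!:\;
 =V\Lambda_j(z)g_{y,0}(z).
\]
Here the zero mode inside the normal product is $u_j$. These contractions respect
the constraint on the bosons, because $\prod_j\ell_j(p^{j-1}z)=g_y^{(N)}(z)$.

By the same constraint, $V(x)$ is determined by the ratios
$\ell_1/\ell_j=(1-y\zeta)/(1-\zeta)$, where $\zeta=z/x$. By (\ref{bos}), the
corresponding ratio of contractions for $\Lambda_1(x)$ is, in either order,
\[
 \frac{(1-\zeta)(1-\zeta/p)}{(1-\zeta/q)(1-t\zeta)} .
\]
The product of the two ratios is $(1-y\zeta/Q)/(1-\zeta/Q)$. Hence, as in
\cite{AKOS,AKMOS},
\begin{equation}\label{LV}
 :\!\Lambda_1(x)V(x)\!:\;=u_1V(Qx).
\end{equation}
Let $E_r$ be built from $\Lambda_2,\dots,\Lambda_N$ as $T^r$ is built from all the
$\Lambda_j$, with $E_{-1}=E_N=0$. Then
$VX^r(z)=\prod_{j=1}^{r-1}(1-p^jz)\,B_r(z)$ for $r\ge1$, where
\[
 B_r(z)=\;:\!\bigl[(1-z)E_r(z)+(1-yz)\Lambda_1(z)E_{r-1}(pz)\bigr]V\!:
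 \qquad(0\le r\le N).
\]
Since $:\!\Lambda_1(z)E_{N-1}(pz)\!:\;=1$, (\ref{LV}) gives (\ref{shift}) for $V$.

It remains to show that $V$ descends to the irreducible modules. Let $v'$ and $v$
have degrees $d'$ and $d$, and put $b_r(z)=\langle v'|B_r(z)|v\rangle$. By
(\ref{LV}) and homogeneity,
\[
 b_{r+1}(1)=-\eta\,b_r(1/y),\qquad b_0(1)=b_N(1/y)=0,\qquad
 \eta=yu_1Q^{d'-d}.
\]
So the following two sums telescope:
\begin{equation}\label{tel}
 \sum_r(-\eta)^{-r}\bigl(b_r(1/y)-b_r(1)\bigr)=0,\qquad
 \sum_r(-\eta/y)^{-r}\bigl(b_r(1)-y\,b_r(1/y)\bigr)=0 .
\end{equation}
Let $I$ and $I'$ be the maximal proper graded submodules of the modules generated
by $|u\rangle$ and $\langle u'|$.

Suppose that $\langle u'|V|v\rangle\ne0$ with $v\in I$ of least possible degree
$d>0$, and take $v'=\langle u'|$. By minimality $b_r$ has no negative powers.
It has degree at most one, and its coefficient of $z$ is
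$-e_r(yu_1,u_2,\dots,u_N)\langle u'|V|v\rangle$. The first sum in (\ref{tel}) then
shows that $\eta$ is one of $yu_1,u_2,\dots,u_N$. Thus $u'_1/u'_j=Q^d$ for some
$j\neq1$, contrary to (K1).

Suppose that $\langle v'|V|u\rangle\ne0$ with $v'\in I'$ of least possible degree
$d'>0$. Again $b_r$ is linear, now with constant term
$e_r(u)\langle v'|V|u\rangle$. The second sum gives $u_j/u_1=Q^{d'}$, contrary
to (K1).

Therefore $\langle u'|VI=0$ and $I'V|u\rangle=0$. Moving modes through $V$, we see
that $V$ induces a pairing between $L^\vee_{\lambda^{(1)}}$ and $L_\lambda$.
\qed

\sub{4.3. General vertex operators}
We prove Theorem 2.1(i). For the vacuum weight both components of $g_\mu$ equal
$1-z$, and the identity operator is a solution. For simple weights, use
Propositions 3.1 and 4.1. By (K2) it remains to prove the following step.

\stm{Proposition 4.2.}
{\it Suppose that Theorem 2.1{\rm(i)} holds for $\mu$ and all $\lambda,\nu$. Then
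it holds for every $\mu^{(i)}\in\cK$. Moreover, let $z_i=p^{-\sigma}\xi^{-\mu_i}$.
Every primary field of weight $\mu^{(i)}$, placed at $y^{-1/N}$, is the value at
$x=z_i$ of a solution with pair $g_y(z/x)g_\mu(z)$ whose matrix elements are
Laurent polynomials in $x$.}

\pf
Fix $\lambda,\nu$ and put
$n=\cN^\nu_{\lambda\mu\omega}=\sum_i\cN^\nu_{\lambda\mu^{(i)}}$.
The solutions with pair $g_y(z/x)g_\mu(z)$ and Laurent polynomial matrix elements
form the dual of a finitely generated $\C[x^{\pm1}]$-module. So they form a free
module. Its rank is $n$, by Proposition 3.1 and Lemma 4.1. Let the row vector
$\Xi(x)$ be a basis. For every $x_0\ne0$ the entries of $\Xi(x_0)$ are independent,
because a solution vanishing at $x_0$ is divisible by $x-x_0$.

Let $Z_0(x)$ be the row of the products $\Phi(1)\Psi(x)$, and $Z_\infty(x)$ the row
of the products $\Psi(x)\Phi(1)$. For $*=0,\infty$ we have $Z_*=\Xi F_*$, with
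$F_0\in GL_n(\C((x)))$ and $F_\infty\in GL_n(\C((x^{-1})))$. By (\ref{gap}) and
(\ref{shift}),
\begin{align*}
 Z_*(x)X^1(x)&=g_{\mu,*}(x)\,Z_*(Qx)\,\Gamma_*,\\
 Z_*(Qx)X^{N-1}(px)&=c\,g^{(N-1)}_{\mu,*}(px)\,Z_*(x)\,\Gamma_*^{-1},
\end{align*}
where $\Gamma_*$ is constant, diagonal and invertible. It follows that
\[
 \Xi(x)X^1(x)=\Xi(Qx)A(x),\qquad \Xi(Qx)X^{N-1}(px)=\Xi(x)A'(x),
\]
where
\begin{equation}\label{A}
 A(x)=g_{\mu,*}(x)\,F_*(Qx)\,\Gamma_*\,F_*(x)^{-1},\qquad
 A'(x)A(x)=c\,P_\mu(x).
\end{equation}
The operators $\Xi(x)X^1(x)$ and $\Xi(Qx)X^{N-1}(px)$ have Laurent polynomial
matrix elements. So the entries of $A$ and $A'$ are Laurent polynomials.

By (\ref{A}) with $*=0$, $\det A$ is regular and nonzero at $x=0$. With $*=\infty$,
it has a pole of order exactly $n$ at $\infty$. So $\det A$ has $n$ zeros in
$\C^\times$. The second formula shows that $A^{-1}$ has at most simple poles,
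located at the distinct roots $z_1,\dots,z_N$ of $P_\mu$. By the Smith normal form,
\begin{equation}\label{count}
 \sum_i\dim\ker A(z_i)=n .
\end{equation}

At $x=z_i$ the pair factorizes:
\[
 g_y(z/z_i)\,g_\mu(z)=(1-z/z_i)\,g_{\mu^{(i)}}(y^{1/N}z).
\]
Indeed, both sides have the same polynomial $P$ and the same leading coefficient
at $\infty$. Let $\Phi=\Xi(z_i)w$ with $w\in\ker A(z_i)$. The matrix elements of
both sides of (\ref{ward}) are then Laurent polynomials vanishing at $z=z_i$.
We may cancel the factor $1-z/z_i$, and $\Phi$ is a primary field of weight
$\mu^{(i)}$ at $y^{-1/N}$. Therefore
\[
 \dim\ker A(z_i)\le\dim\cV_{g_{\mu^{(i)}}}(\lambda,\nu)
 \le\cN^\nu_{\lambda\mu^{(i)}} .
\]
The last inequality is Proposition 3.1, which also covers $\mu^{(i)}\notin\cK$.
By (\ref{count}) all these inequalities are equalities.
\qed

Theorem 2.2 now follows from Lemma 4.1, Proposition 3.1 and the finite generation
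established in Section 3.2.

\sub{4.4. Completeness}
We prove Theorem 2.1(ii), working again over $K$ and its extension fields.
Let $P$ be a polynomial of degree at most $N$ with $P(0)=1$. It determines $g_0$.
Let $\Omega(P)$ be the space of functionals $\varphi$ on $L_\lambda$ such that
$\varphi\circ X^r$ has degree at most $r$ for all $r$. We can write uniquely
\begin{equation}\label{R}
 \frac{P}{\pi^{(N)}}=\sum_{r=0}^N\hbar^r\frac{R_rz^r}{\pi^{(r)}},
 \qquad \pi=1-\beta z,\quad R_0=1,\quad R_1=0 .
\end{equation}
After rescaling $z$, we have $\beta=0$ or $\beta=1$.

Regard $R_2,\dots,R_N$ as indeterminates, with $R_r$ of degree $r$. Then
$g_0/\pi\in1+\hbar^2\cO[R][[z]]$, and its coefficient of $z^n$ has degree at most
$n$. So the currents $Y^r$ of (\ref{XY}) act on $L_{\lambda,\cO}[R]$, and their
coefficients of $z^n$ raise the degree by at most $n$. Take the quotient of
$L_{\lambda,\cO}[R]$ by the images of the coefficients with $n>r$, and then by the
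$\hbar$-torsion. Call the result $\cA$. Each $\Omega(P)$ is dual to a fibre of the
$K[R]$-module $\cA\otimes K$.

By (\ref{XY}) and (\ref{R}), $\sum_j\hbar^j(Y^j-R_jz^j)/\pi^{(j)}=0$. Multiply this
by $\hbar^{-r}\pi^{(r-1)}$ and take the coefficient of $z^r$. The terms with $j<r$
contribute zero in $\cA$. Hence the coefficient of $z^r$ in
\begin{equation}\label{sharp}
 \sum_{j\ge r}\hbar^{j-r}\,(Y^j-R_jz^j)\,\pi^{(r-1)}/\pi^{(j)}
\end{equation}
also has image zero in $\cA$. This operator raises the degree by at most $r$.
Modulo $\hbar$, its part of degree $r$ is $W^r_{-r}-R_r$. Lemma 3.2 and Nakayama's
lemma, applied in each large degree, show that $\cA$ is finitely generated
over $\cO$.

If $\beta=0$, then $\cA$ is graded, so the $R_r$ act nilpotently. Only $P=1$ can
occur, and it does not have degree $N$.

Let $\beta=1$. By (\ref{sharp}), a functional on $\cA/\hbar\cA$ is determined by
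its restriction to $L^0_\lambda$, which lies in $\Omega^0$. By Lemma 3.3,
\[
 \dim\cA\otimes K\le\sum_{\mu,\kappa\in\cK}\cN^\kappa_{\lambda\mu}.
\]
The linear coefficients of the $P_\mu$ are nonzero, and after rescaling to
$\beta=1$ these polynomials remain distinct. By Theorem 2.1(i),
$\dim\Omega(P_\mu)\ge\sum_\kappa\cN^\kappa_{\lambda\mu}$. These fibres exhaust the
bound. So no other $P$ occurs, and $\Omega(P_\mu)$ is spanned by the functionals
$\langle\kappa|\Phi$ of the primary fields.

Thus $g_0=g_{\mu,0}(z/x)$ and $g_\infty=\zeta\,g_{\mu,\infty}(z/x)$, with
$\zeta^N=1$. Comparing the eigenvalues of the top coefficients of the $X^r$, we get
$\zeta\xi^\nu=\xi^\kappa$ as multisets, for some $\kappa\in\cK$. Since $\xi$ is
transcendental, $\zeta=1$.
\qed

\sect{5. Correlation functions}
We prove Theorem 2.3. Call a power series in $\varepsilon$ {\it good} if it
converges near $0$ and extends meromorphically to the whole space. Since
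$|p|\neq1$, the series $G_\mu(z)$ converges. It is good because
$G_\mu(p^Nz)/G_\mu(z)=P_\mu(pz)/P_\mu(z)$. We use the fact that a meromorphic germ
which is a formal power series is holomorphic. Fields of the vacuum weight are
multiples of the identity and may be omitted.

\sub{5.1. Simple weights}
Suppose that all $\mu_j$ are simple. The products are then
$Z_\kappa=\Psi_k(x_k)\cdots\Psi_1(x_1)$, labelled by the $n$ paths
$\kappa=(\kappa_j)$. The coefficient of $z^{rj}$ in (\ref{gap}) is a monomial in
$x$, times the sum of $T^r_0$ and terms which contribute positive powers of
$\varepsilon$. Multiply $Z_\kappa$ on the right by a product of such coefficients of
the $X^r$, with larger $j$ to the left. Move each one to its own gap, and take the
matrix element between $\langle\nu|$ and $|\lambda\rangle$. After removal of a
monomial in $x$, we get a power series whose constant term is any prescribed
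monomial in the $e_r(\xi^{\kappa_j})$.

These eigenvalues separate the paths. So there are $n$ linear combinations of
matrix elements, with coefficients Laurent polynomial in $x$, whose values on the
$Z_\kappa$ form a matrix $F(\varepsilon)\in GL_n(\C[[\varepsilon]])$. By
Theorem 2.2, every other matrix element is a combination of the rows of $F$ with
rational coefficients.

By (\ref{gap}) and (\ref{shift}), inserting $X^1(x_j)$ shifts $x_j$ by $q$ or
$t^{-1}$. It also multiplies $Z_\kappa$ by a nonzero constant and by a scalar
series independent of $\kappa$. Put $\tau=q^b=t^a$. Composing these shifts and
their inverses, we obtain
\begin{equation}\label{qde}
 F(\tau\varepsilon)\,\Gamma=M(\varepsilon)\,F(\varepsilon).
\end{equation}
Here $\Gamma$ is constant and invertible. The matrix $M$ is rational, up to a
product of factors $G_{\pm\omega}^{\pm1}$ evaluated at monomials in $\varepsilon$.
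By (\ref{qde}), $M$ is also an invertible power series. So it is holomorphic and
invertible at $0$.

The homogeneous components satisfy
$\tau^mF_m\Gamma-M_0F_m=\sum_{l\ge1}M_lF_{m-l}$. Since $|\tau|\ne1$, the operator on
the left has a uniformly bounded inverse for large $m$. So the $F_m$ grow at most
geometrically, and $F$ converges. Equation (\ref{qde}) continues it
meromorphically. Thus all the correlation functions are good.

\sub{5.2. General weights}
Let ${\rm ht}(\mu)$ be the least number of steps (K2) leading from the vacuum to
$\mu$. We use induction on $\sum_j({\rm ht}(\mu_j)-1)$. Suppose that one of the
weights is $\mu^{(i)}$, with ${\rm ht}(\mu^{(i)})={\rm ht}(\mu)+1\ge2$.
By Proposition 4.2, its field is the value at $x=z_i$ of
\[
 \Xi(x)w=Z_0(x)F_0(x)^{-1}w .
\]
Insert this operator in place of the field, and call the resulting series
$\sum_\beta c_\beta(x)\varepsilon^\beta$. By the left side, each $c_\beta$ is a
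Laurent polynomial.

On the right side, $F_0$ is meromorphic on $\C^\times$, by the induction hypothesis
for the two weights $\mu,\omega$. The longer correlation functions containing $Z_0$
are good, again by induction. So the series is the expansion of a function
meromorphic on $\C^\times\times\C^{k-1}$, which is holomorphic near $(x,0)$ for all
$x$ outside a discrete set. Hence, for small $\varepsilon$, the series converges
uniformly for $x$ on a small circle around $z_i$. By the maximum principle it
converges in the disc as well. The function is therefore holomorphic near
$(z_i,0)$. Its restriction to $x=z_i$ is the required meromorphic continuation.

\sub{5.3. Connection formula}
The Ward identities depend only on the product of the pairs, and not on the order
of the fields. By Theorem 2.2, the rows $Z_0=(\Phi_{\mu}(1)\Phi_{\mu'}(x))$ and
$Z_\infty=(\Phi_{\mu'}(x)\Phi_{\mu}(1))$ are two bases of one space over the
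meromorphic functions on $\C^\times$. Hence
\begin{equation}\label{conn}
 Z_\infty(x)=Z_0(x)\,C_{\mu\mu'}(x)
\end{equation}
for a unique invertible meromorphic matrix $C_{\mu\mu'}$, the same for all external
vectors. This relation remains true inside a longer product, because both sides
have the same Taylor coefficients in the remaining ratios. For three fields, the
two ways of reversing their order relate the same two bases. This is the
Yang-Baxter equation, and Theorem 2.3 is proved.
\qed

If $\mu'$ is simple, and we use $\Psi(x)$ as in Section 4.3, then (\ref{A}) is a
difference system for the four point functions. It gives the quasi-periodicity
\[
 C_{\mu\omega}(Qx)=\frac{g_{\mu,0}(x)}{g_{\mu,\infty}(x)}\;
 \Gamma_0\,C_{\mu\omega}(x)\,\Gamma_\infty^{-1}.
\]

\sect{6. Discussion}
The relation (\ref{ward}) determines the primary fields of the deformed minimal
models, their multiplicities and their correlation functions. By Proposition 4.2
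all primary fields are obtained by fusing simple ones, including those with
multiplicity greater than one.

The transcendence of $\xi$ enters through the conformal limit. We expect the
theorems to hold whenever $\xi$ is not a root of unity, but our proof does not
cover algebraic $\xi$.

We have not evaluated the matrices $C_{\mu\mu'}$. In view of the fusion
construction, they should be given, up to gauge and scalar factors, by the
Boltzmann weights of two fused RSOS models. The conjecture on connection matrices
in \cite{AKMOS} concerns the operators $V_{\ell+1,1}$ of index $\ell$, and is not
decided here.

\begin{thebibliography}{99}

\bibitem{BPZ} A.A.~Belavin, A.M.~Polyakov and A.B.~Zamolodchikov,
{\sl Nucl. Phys.} {\bf B241} (1984) 333.

\bibitem{TK} A.~Tsuchiya and Y.~Kanie,
{\it Vertex operators in conformal field theory on ${\bf P}^1$ and monodromy
representations of braid group}, {\sl Adv. Stud. Pure Math.} {\bf 16} (1988) 297.

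\bibitem{FR} I.B.~Frenkel and N.Yu.~Reshetikhin,
{\it Quantum affine algebras and holonomic difference equations},
{\sl Comm. Math. Phys.} {\bf 146} (1992) 1.

\bibitem{SKAO} J.~Shiraishi, H.~Kubo, H.~Awata and S.~Odake,
{\it A quantum deformation of the Virasoro algebra and the Macdonald symmetric
functions}, q-alg/9507034.

\bibitem{LP} S.~Lukyanov and Y.~Pugai,
{\it Multi-point local height probabilities in the integrable RSOS model},
hep-th/9602074.

\bibitem{AKOS} H.~Awata, H.~Kubo, S.~Odake and J.~Shiraishi,
{\it Quantum $W_N$ algebras and Macdonald polynomials}, q-alg/9508011.

\bibitem{FF} B.~Feigin and E.~Frenkel,
{\it Quantum $W$-algebras and elliptic algebras}, q-alg/9508009.

\bibitem{AKMOS} H.~Awata, H.~Kubo, Y.~Morita, S.~Odake and J.~Shiraishi,
{\it Vertex operators of the $q$-Virasoro algebra; defining relations, adjoint
actions and four point functions}, q-alg/9604023.

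\bibitem{K} A.A.~Kadeishvili,
{\it Vertex operators for deformed Virasoro algebra}, hep-th/9604153.

\bibitem{AJMP} Y.~Asai, M.~Jimbo, T.~Miwa and Y.~Pugai,
{\it Bosonization of vertex operators for the $A^{(1)}_{n-1}$ face model},
{\sl J. Phys.} {\bf A29} (1996) 6595.

\bibitem{N} A.~Negu\c t,
{\it The $q$-AGT-W relations via shuffle algebras}, arXiv:1608.08613.

\bibitem{FOS} M.~Fukuda, Y.~Ohkubo and J.~Shiraishi,
{\it Generalized Macdonald functions on Fock tensor spaces and duality formula for
changing preferred direction}, arXiv:1903.05905.

\bibitem{O} S.~Odake, {\it Comments on the deformed $W_N$ algebra}, math/0111230.

\bibitem{FKW} E.~Frenkel, V.~Kac and M.~Wakimoto,
{\it Characters and fusion rules for $W$-algebras via quantized Drinfeld-Sokolov
reduction}, {\sl Comm. Math. Phys.} {\bf 147} (1992) 295.

\bibitem{C} T.~Creutzig,
{\it Fusion categories for affine vertex algebras at admissible levels},
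arXiv:1807.00415.

\bibitem{KW} V.G.~Kac and M.~Wakimoto,
{\it Modular invariant representations of infinite-dimensional Lie algebras and
superalgebras}, {\sl Proc. Natl. Acad. Sci. USA} {\bf 85} (1988) 4956.

\bibitem{A1} T.~Arakawa, {\it Representation theory of $W$-algebras},
{\sl Invent. Math.} {\bf 169} (2007) 219.

\bibitem{A2} T.~Arakawa,
{\it Associated varieties of modules over Kac-Moody algebras and $C_2$-cofiniteness
of $W$-algebras}, {\sl Int. Math. Res. Not.} (2015) 11605;
{\it Rationality of $W$-algebras: principal nilpotent cases},
{\sl Ann. Math.} {\bf 182} (2015) 565.

\bibitem{ABD} T.~Abe, G.~Buhl and C.~Dong,
{\it Rationality, regularity, and $C_2$-cofiniteness},
{\sl Trans. Amer. Math. Soc.} {\bf 356} (2004) 3391;
C.~Dong, H.~Li and G.~Mason, {\it Regularity of rational vertex operator algebras},
{\sl Adv. Math.} {\bf 132} (1997) 148.

\bibitem{NT} K.~Nagatomo and A.~Tsuchiya,
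{\it Conformal field theories associated to regular chiral vertex operator
algebras I}, math/0206223.

\bibitem{FFJMM} B.~Feigin, E.~Feigin, M.~Jimbo, T.~Miwa and E.~Mukhin,
{\it Quantum continuous $gl_\infty$: tensor products of Fock modules and
$W_n$-characters}, {\sl Kyoto J. Math.} {\bf 51} (2011) 365.

\bibitem{Li} H.~Li, {\it Regular representations of vertex operator algebras},
{\sl Commun. Contemp. Math.} {\bf 4} (2002) 639.

\bibitem{GZ} B.~Gui and H.~Zhang,
{\it Analytic conformal blocks of $C_2$-cofinite vertex operator algebras I},
arXiv:2305.10180.

\end{thebibliography}
\end{document}
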